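\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\DC}{\mathrm{DC}}

\begin{document}

\title{Bounded orbits and almost reducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Avila and Jitomirskaya that Schr\"odinger cocycles with Diophantine frequency and non-perturbatively small analytic potential are almost reducible at all energies. It covers the whole subcritical range of the almost Mathieu operator. A single bounded orbit yields a doubling estimate for the transfer matrices, and with it polynomial growth in a band. The conjugacies are then square roots of an explicit quadratic form. Only classical complex analysis and the basic properties of uniform hyperbolicity are used.
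\end{abstract}

\maketitle

\section{Introduction}

Consider the quasiperiodic Schr\"odinger operators on $l^2(\Z)$
\[
(Hu)_n=u_{n+1}+u_{n-1}+\lambda v(\theta+n\alpha)u_n,
\]
with $v:\R/\Z\to\R$ analytic and $\alpha$ irrational. The choice $v(x)=2\cos 2\pi x$ gives the almost Mathieu operator. Solutions of $Hu=Eu$ are propagated by the matrices
\[
S_{\lambda v,E}(x)=\begin{pmatrix}E-\lambda v(x)&-1\\1&0\end{pmatrix}.
\]
Eliasson \cite{E} described these solutions at all energies, for Diophantine $\alpha$ and for $\lambda$ small in terms of both $v$ and $\alpha$. Avila and Jitomirskaya \cite{AJ} removed the dependence on $\alpha$, by showing that changes of coordinates bring the dynamics arbitrarily close to a constant. Our purpose is to prove their theorem in an elementary way.

\subsection{Almost reducibility}

A \emph{cocycle} is a pair $(\alpha,A)$ with $A:\R/\Z\to\SL(2,\R)$ analytic. An analytic map $B:\R/\Z\to\PSL(2,\R)$ conjugates $A$ to $B(x+\alpha)A(x)B(x)^{-1}$. If this can be made constant, the cocycle is \emph{reducible}.

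\begin{definition}
A cocycle is \emph{almost reducible} if a sequence of its conjugates converges to a constant uniformly on some fixed band $|\Im z|\le c$, $c>0$.
\end{definition}

We write $\|f\|_h=\sup_{|\Im z|\le h}\|f(z)\|$, and $\Sigma$ for the spectrum of $H$. We write $\alpha\in\DC$ if there are $\gamma,\tau>0$ with $\|k\alpha\|_{\R/\Z}\ge\gamma|k|^{-\tau}$ for all $k\ne0$. The following is Theorem 1.4 of \cite{AJ}, with an explicit threshold.

\begin{thm}\label{main}
Let $v\not\equiv0$ be holomorphic on $|\Im z|\le\epsilon$, where $0<\epsilon\le1$, and put $\lambda_0(v)=\epsilon^2/\|v\|_\epsilon$. If $v(x)=2\cos2\pi x$, put instead $\lambda_0=1$. For $\alpha\in\DC$ and $0<|\lambda|<\lambda_0$, the cocycle $(\alpha,S_{\lambda v,E})$ is almost reducible for every $E\in\R$.

For $E\notin\Sigma$ it is reducible. For $E\in\Sigma$ the conjugacies can be taken in $\SL(2,\R)$, the limit is a rotation, and the band does not depend on $E$.
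\end{thm}

\subsection{Earlier proofs}

The proof in \cite{AJ} goes through the dual operator. It establishes almost localization by Green's function estimates, and then converts it into conjugacies, one resonance at a time. Ge \cite{G} extended this approach to all subcritical energies for trigonometric polynomial potentials. Hou and You \cite{HY} treated continuous time systems near constants by a KAM scheme combined with Floquet theory.

Theorem \ref{main} also follows from Avila's global theory \cite{A1} together with his solution of the Almost Reducibility Conjecture \cite{A2,A3}. For Diophantine frequencies the relevant paper is \cite{A3}, which estimates the angle between the invariant directions of complex perturbations of the cocycle. It relies on \cite{A1}, on the multiscale estimates of Bourgain and Jitomirskaya \cite{BJ}, and on a Brownian motion argument.

We use none of these results. In particular we need no duality, localization, KAM scheme, avalanche principle or continuity of the Lyapunov exponent. Theorems \ref{poly} and \ref{rot} below apply to any subcritical cocycle homotopic to a constant, so they also reprove the Diophantine case of the conjecture. Unlike \cite{A2,A3}, we do not treat other frequencies, and we do not optimize the width of the band.

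\subsection{Bounded orbits and polynomial growth}

A cocycle which is not uniformly hyperbolic has a bounded orbit. If a long transfer matrix is cut at the base point of that orbit, its norm is at most the \emph{sum} of the norms of the two pieces, rather than their product. The cut can be placed at $q$ consecutive times. When $q$ is a continued fraction denominator, this gives the bound on a $2/q$-dense set of phases, and Cauchy's estimate extends it to all phases. So nearly doubling the time only multiplies the norm by $4$. This estimate, Lemma \ref{double}, and its iteration are the main new points. They give both the vanishing of the Lyapunov exponent and polynomial growth in a band.

Several ideas come from earlier work. Spreading a bound along an orbit segment and then to all phases is central to \cite{J} and \cite{AJ}, where it is done by Lagrange interpolation. The $2/q$-density is used for a similar purpose in \cite{AJS} and \cite{A3}. Polynomial growth is an intermediate step in \cite{AJ}, where it is deduced from almost localization. Theorem \ref{zero} is a special case of results of \cite{A1}, and the plan of our proof of it (hyperbolicity at typical heights, then a winding number) follows \cite{AJS}. The quadratic form in \S\ref{conj} is the classical Lyapunov norm, which gives continuous almost conjugacies to rotations, see \cite{BN}. Lemma \ref{factor} is a factorization of Fej\'er--Riesz type, and its treatment of zeros is similar to \S3.1 of \cite{A2}.

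\section{Preliminaries}

Functions of $z$ are $1$-periodic unless otherwise noted. Holomorphic on a closed band means holomorphic in a neighborhood of it. We put $f^*(z)=\overline{f(\bar z)}$, and $R_\theta$ is the rotation by the angle $2\pi\theta$. By the three lines theorem, $y\mapsto\ln\sup_x\|f(x+iy)\|$ is convex for holomorphic $f$. In particular, for $0<t<1$,
\begin{equation}\label{three}
\|f\|_0\le t\ \text{ and }\ \|f\|_r\le t^{-K}\quad\Longrightarrow\quad\|f\|_{r/(2K+2)}\le t^{1/2}.
\end{equation}

\subsection{Cocycles}

Let $A_n(z)=A(z+(n-1)\alpha)\cdots A(z)$ and $A_{-n}(z)=A_n(z-n\alpha)^{-1}$ for $n\ge0$. Recall that $\|X^{-1}\|=\|X\|\ge 1$ for $X\in\SL(2,\C)$. Set
\[
\ell_n(y)=\ln\sup_{x\in\R}\|A_n(x+iy)\|,\qquad F_n(y)=\max_{0\le k\le n}\ell_k(y).
\]
Both sequences are subadditive in $n$, and $\ell_n(y)/n$ and $F_n(y)/n$ have a common limit $L(y)$. The functions $\ell_n$, $F_n$ and $L$ are non-negative, convex and even, hence non-decreasing in $|y|$.

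We call $y$ a \emph{hyperbolic height} if $x\mapsto A(x+iy)$ is uniformly hyperbolic. This means that there is a continuous invariant splitting $\C^2=E^u\oplus E^s$ over the line $\Im z=y$, with $E^s$ exponentially contracted in the future and $E^u$ in the past. In that case $L(y)>0$. Two standard facts are all that we take from the theory of cocycles.

\begin{enumerate}
\item[(H1)] If $y$ is not hyperbolic, there are $z_0$ with $\Im z_0=y$ and a unit vector $w\in\C^2$ such that $\|A_n(z_0)w\|\le1$ for all $n\in\Z$. This is the Sacker--Sell criterion, proved by compactness; see Theorem 1.2 of \cite{DFLY}.
\item[(H2)] Uniform hyperbolicity is an open condition, and near a hyperbolic height $E^u$ and $E^s$ are holomorphic in $z$. This comes from the cone criterion: for $z$ near $z_1$, $E^u(z)$ is the uniform limit of $A_n(z-n\alpha)E^u(z_1-n\alpha)$, and similarly for $E^s$.
\end{enumerate}

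\begin{lemma}\label{uh}
Near a hyperbolic height, $L$ is affine with slope in $2\pi\Z$. If $0$ is a hyperbolic height and $\alpha\in\DC$, then $(\alpha,A)$ is reducible.
\end{lemma}

\begin{proof}
Along the line, $E^u$ is a smooth closed curve in the Riemann sphere, so it omits a point. Near the line it is therefore spanned by a non-vanishing periodic holomorphic vector $U$. Write $A(z)U(z)=e^{2\pi i dz+\phi(z)}U(z+\alpha)$, with $d\in\Z$ and $\phi$ periodic. Unique ergodicity gives $L(y)=-2\pi dy+\Re\hat\phi_0$ at these heights.

On the real line $E^u$ and $E^s$ are real. Sending them to the coordinate axes conjugates $A$ to $\pm\mathrm{diag}(e^{g},e^{-g})$ with $g$ real analytic. A further diagonal conjugacy, given by \eqref{coh} below, makes $g$ constant.
\end{proof}

By Johnson's theorem \cite{Jo}, $\Sigma$ is the set of $E\in\R$ for which $(\alpha,S_{\lambda v,E})$ is not uniformly hyperbolic; for Theorem \ref{main} this can be taken as the definition. It is closed by (H2). By (H1), $Hu=Eu$ has a bounded non-zero solution for some phase when $E\in\Sigma$, so $|E|\le2+|\lambda|\|v\|_0$ on $\Sigma$.

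\subsection{Rational approximations}\label{rat}

By a \emph{denominator} we mean the denominator $q$ of a continued fraction approximant $p/q$ of $\alpha$. Since $|\alpha-p/q|<q^{-2}$, any $q$ consecutive points of an orbit of $x\mapsto x+\alpha$ come within $2/q$ of every point of $\R/\Z$.

Let $\alpha\in\DC$. Consecutive denominators satisfy $q'\le\gamma^{-1}q^\tau$. So there is an integer $\sigma\ge3$ such that every interval $[Q^2,Q^\sigma]$ with $Q\ge2$ contains a denominator.

If $g$ is real on $\R$ and holomorphic on $|\Im z|\le r$, the Fourier series of $\Im g(x+ir)$ shows that $|\hat g_k|\sinh(2\pi|k|r)\le\|\Im g\|_r$. Dividing by $e^{2\pi ik\alpha}-1$, we see that the unique solution $\chi$ with zero average of
\begin{equation}\label{coh}
\chi(z+\alpha)-\chi(z)=g(z)-\hat g_0\qquad\text{satisfies}\qquad\|\chi\|_{r/2}\le C(\alpha,r)\|\Im g\|_r.
\end{equation}
It is real on $\R$.

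\section{Statements of the main estimates}

In these three statements $A:\R/\Z\to\SL(2,\R)$ is holomorphic on $|\Im z|\le h$, where $h>0$.

\begin{thm}\label{zero}
Let $\alpha\in\R\setminus\Q$. If $(\alpha,A)$ is not uniformly hyperbolic and the right derivative of $L$ at $h$ is less than $2\pi$, then $L=0$ on $[-h,h]$.
\end{thm}

\begin{thm}\label{poly}
Let $\alpha\in\DC$. If $L(h)=0$, there is $K>0$ such that $\|A_n\|_{h/2}\le(2+|n|)^K$ for all $n\in\Z$. The same $K$ serves for any family of such $A$ which is compact for $\|\cdot\|_h$.
\end{thm}

\begin{thm}\label{rot}
Let $\alpha\in\DC$, let $A$ be homotopic to a constant, and assume that $\|A_n\|_h\le(2+|n|)^K$ for all $n\in\Z$. There are $c,C>0$, depending only on $\alpha,h,K$, with the following property. For each $0<t<c$ there are $\theta_t\in\R$ and an analytic $B_t:\R/\Z\to\SL(2,\R)$ with $\|B_t\|_c\le t^{-C}$ such that $\Delta_t(z)=B_t(z+\alpha)A(z)B_t(z)^{-1}-R_{\theta_t}$ satisfies
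\[
\|\Delta_t\|_0\le2t,\qquad\|\Delta_t\|_c\le2t^{1/2}.
\]
\end{thm}

We deduce Theorem \ref{main} in \S\ref{easy}. Theorems \ref{zero} and \ref{poly} are proved in \S\ref{growth}, and Theorem \ref{rot} in \S\ref{conj}. The appendix, which is not needed for Theorem \ref{main}, recovers some further results of \cite{AJ}.

\section{Almost reducibility: proof of Theorem \ref{main}}\label{easy}

For $E\notin\Sigma$, apply Lemma \ref{uh}. Let now $E\in\Sigma$ and $A=S_{\lambda v,E}$. We check the slope condition of Theorem \ref{zero}, with $h$ independent of $E$.

For the almost Mathieu operator, take any $h>0$ with $2\pi h<-\ln|\lambda|$. If the right derivative of $L$ at $h$ were at least $2\pi$, then as $y\to+\infty$ we would have
\[
2\pi(y-h)\le L(y)\le\ell_1(y)=2\pi y+\ln|\lambda|+o(1),
\]
contrary to the choice of $h$.

For general $v$, let $\kappa=|\lambda|\|v\|_\epsilon<\epsilon^2$. There is $E_0\in[-2,2]$ with $\|A-S_{0,E_0}\|_\epsilon\le2\kappa$. In a suitable orthonormal basis of $\C^2$, the matrix $S_{0,E_0}$ is upper triangular. Its diagonal entries have modulus $1$, and the remaining entry has modulus $|E_0|\le2$ (compare Hilbert--Schmidt norms). After a further conjugation by $\mathrm{diag}(\kappa^{1/2},1)$, the norm of $A$ is at most $1+4\kappa^{1/2}$ on $|\Im z|\le\epsilon$. Thus $0\le L\le4\epsilon$ on $[0,\epsilon]$. By convexity, the right derivative of $L$ at $h=\epsilon/3$ is at most $6<2\pi$.

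In both cases Theorem \ref{zero} gives $L(h)=0$. As $\Sigma$ is compact, Theorem \ref{poly} gives polynomial growth on $|\Im z|\le h/2$, uniformly in $E\in\Sigma$. Since $A$ is homotopic to the constant $S_{0,E}$, Theorem \ref{rot} applies, with $c$ independent of $E$. Let $t\to0$ along a sequence for which $R_{\theta_t}$ converges. \qed

\section{Growth of transfer matrices: proof of Theorems \ref{zero} and \ref{poly}}\label{growth}

\subsection{The doubling estimate}

\begin{lemma}\label{double}
Let $y$ be a non-hyperbolic height, $q$ a denominator, $n\ge q$ and $0\le k\le2n-q$. Assume that $A$ is holomorphic on $|\Im z-y|\le12/q$ and that, for some $\omega\in\R$,
\begin{equation}\label{flat}
\ell_k(y+s)\le\ell_k(y)+\omega s+1,\qquad|s|\le12/q.
\end{equation}
Then $\ell_k(y)\le F_n(y)+\ln4$.
\end{lemma}

\begin{proof}
We may assume $k>n$. For $X,Y\in\SL(2,\C)$ and a unit vector $w$ we have
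\begin{equation}\label{sum}
\|XY^{-1}\|\le\|Xw\|\,\|Y\|+\|X\|\,\|Yw\|.
\end{equation}
Indeed, after multiplying $X$ and $Y$ on the right by an element of $\mathrm{SU}(2)$ we may assume $w=e_1$. Then $XY^{-1}$ is the sum of the two products of a column of $X$ with the corresponding row of $Y^{-1}$, and these rows have norms $\|Ye_2\|$ and $\|Ye_1\|$.

Let $z_0$ and $w$ be given by (H1). If $n-q<j\le n$, then both $j$ and $k-j$ lie in $[0,n]$, and $A_k(z_0-j\alpha)=A_{k-j}(z_0)A_{-j}(z_0)^{-1}$. So \eqref{sum} gives
\begin{equation}\label{orbit}
\|A_k(z_0-j\alpha)\|\le2e^{F_n(y)},\qquad n-q<j\le n.
\end{equation}

Let $M=e^{\ell_k(y)}$ and consider the (non-periodic) function $G(z)=e^{i\omega(z-iy)}A_k(z)$. By \eqref{flat}, $\|G\|\le3M$ on $|\Im z-y|\le12/q$. By Cauchy's estimate, $\|G'\|\le Mq/4$ on the line $\Im z=y$, where $\|G\|=\|A_k\|$. Every point of this line is, modulo $1$, within $2/q$ of a point in \eqref{orbit}. Hence $M\le2e^{F_n(y)}+M/2$.
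\end{proof}

\subsection{Vanishing of the Lyapunov exponent: proof of Theorem \ref{zero}}

We claim that if $L$ is differentiable at a non-hyperbolic height $y\in[0,h)$, then $L(y)=0$. Choose a small $\delta>0$ with
\[
L(y\pm\delta)<L(y)\pm L'(y)\delta+\delta/36.
\]
Let $q$ be a large denominator, $k=3q$ and $\omega=kL'(y)$. The convex function $s\mapsto\ell_k(y+s)-\ell_k(y)-\omega s$ vanishes at $0$ and is at most $k\delta/36$ at $\pm\delta$. So it is at most $q|s|/12$ for $|s|\le\delta$, and \eqref{flat} holds. Lemma \ref{double} with $n=2q$ gives $\ell_{3q}(y)\le F_{2q}(y)+\ln4$. Dividing by $q$ and letting $q\to\infty$, we get $3L(y)\le2L(y)$, which proves the claim.

Now let $y\in(0,h)$ be any point where $L$ is differentiable, so that $0\le L'(y)<2\pi$. If $y$ is hyperbolic, then $L'(y)=0$ by Lemma \ref{uh}. If not, $L$ has a minimum at $y$ by the claim, and again $L'(y)=0$. Being convex and even, $L$ is therefore constant on $[-h,h]$. The claim at $y=0$ shows that the constant is $0$. \qed

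\subsection{Polynomial growth: proof of Theorem \ref{poly}}

Here $L=0$ on $[0,h]$, so none of these heights is hyperbolic. We first iterate the doubling estimate with a fixed denominator.

\begin{lemma}\label{iter}
Let $q$ be a denominator, $0\le y\le h$, $a\ge1$ and $F_{2q}(y)\le a$. Let $j\ge1$ be an integer and $b=a+2j$. If $y\ge24jb/q$, then
\[
F_{2^jq}(y-24jb/q)\le b.
\]
\end{lemma}

\begin{proof}
Put $n_i=(2^i+1)q$, so that $n_{i+1}=2n_i-q$, and $y_i=y-24ib/q$. We show by induction that $F_{n_i}(y_i)\le a+2i$ for $0\le i\le j$.

Assume this for some $i<j$, and let $k\le n_{i+1}$. Then $\ell_k(y_i)\le2b$ by subadditivity, while $\ell_k(y_{i+1})\ge0$. By convexity, $\ell_k(y_{i+1}+12/q)\le\ell_k(y_{i+1})+1$. As $\ell_k$ is even and non-decreasing in the modulus of the height, \eqref{flat} holds at $y_{i+1}$ with $\omega=0$. By Lemma \ref{double},
\[
\ell_k(y_{i+1})\le F_{n_i}(y_{i+1})+\ln4\le a+2i+2.\qedhere
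\]
\end{proof}

It remains to pass from one denominator to another while losing little of the band. At first we can afford only some of the doublings, and use subadditivity for the rest.

Let $J=\sigma^2\ge9$, with $\sigma$ as in \S\ref{rat}. Choose denominators $Q_k$, $k\ge0$, with $Q_0\ge2^J$ large and $Q_k^2\le Q_{k+1}\le Q_k^\sigma$. Let $m_k$ be the integer with $2Q_{k+1}\le2^{m_k}Q_k<4Q_{k+1}$. Then
\[
\log_2Q_k\le m_k\le\sigma\log_2Q_k,
\]
so $m_{k+1}\le Jm_k$ and $m_k\le\sigma^{k+1}\log_2Q_0$. The number of doublings at stage $k$ will be
\[
j_k=\min\{m_k,J^{k+1}\}.
\]
Thus $j_0=J\le j_k$, $j_{k+1}\le Jj_k$, and $j_k=m_k$ for all large $k$. Define
\[
a_0=1+F_{2Q_0}(h),\qquad b_k=a_k+2j_k,\qquad a_{k+1}=2^{m_k-j_k}b_k,\qquad\delta_k=\frac{24j_kb_k}{Q_k}.
\]
Since $a_{k+1}/Q_{k+1}\le4\cdot2^{-j_k}b_k/Q_k$ and $4J2^{-J}<1/2$, we have
\[
\delta_{k+1}=\frac{24j_{k+1}a_{k+1}}{Q_{k+1}}+\frac{48j_{k+1}^2}{Q_{k+1}}\le\frac{\delta_k}2+\frac{48m_{k+1}^2}{Q_{k+1}}.
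\]
Hence
\[
\sum_{k\ge0}\delta_k\le2\delta_0+96\sigma^2\sum_{k\ge1}\frac{(\log_2Q_k)^2}{Q_k}.
\]
The right side tends to $0$ as $Q_0\to\infty$, because $L(h)=0$ means $a_0=o(Q_0)$. Fix $Q_0$ so that it is at most $h/2$, and let $h_k=h-\sum_{i<k}\delta_i\ge h/2$.

We claim that $F_{2Q_k}(h_k)\le a_k$ for all $k$. This holds for $k=0$. If it holds for $k$, then subadditivity and Lemma \ref{iter} give
\[
F_{2Q_{k+1}}(h_{k+1})\le2^{m_k-j_k}F_{2^{j_k}Q_k}(h_{k+1})\le2^{m_k-j_k}b_k=a_{k+1}.
\]
For large $k$ we have $a_{k+1}=a_k+2m_k$. Since $\sum_{i\le k}m_i\le2\sigma\log_2Q_k$, it follows that $a_{k+1}\le C\ln Q_k$ for some $C$ and all $k$. Thus $\ell_n(h/2)\le C\ln n$ whenever $Q_k\le n\le Q_{k+1}$. This gives the required bound for $n\ge0$, and $\|A_{-n}\|_{h/2}=\|A_n\|_{h/2}$.

For a compact family, take for $a_0$ its maximum over the family. We still have $a_0=o(Q_0)$. Indeed, given $\eta>0$, each member has a neighborhood on which $F_n(h)<\eta n$ for one fixed $n$, and hence $F_m(h)\le\eta m+O(1)$ for all $m$. Finitely many such neighborhoods cover the family. \qed

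\section{Almost conjugacy to rotations: proof of Theorem \ref{rot}}\label{conj}

\subsection{Square roots of quadratic forms}

\begin{lemma}\label{factor}
Let $P=\left(\begin{smallmatrix}a&b\\b&d\end{smallmatrix}\right)$ be holomorphic on $|\Im z|\le r$, real and positive definite on $\R$, with $\det P=1$ and $\|P\|_r\le M$, where $M\ge2$. Then $P=B^TB$ for an analytic $B:\R/\Z\to\SL(2,\R)$ with $\|B\|_{r/4}\le M^{C(r)}$.
\end{lemma}

\begin{proof}
Here $C$ denotes various constants depending only on $r$. On $\R$ we have $a\ge1/M$. By Jensen's formula, $a$ has at most $C\ln M$ zeros modulo $1$ in $|\Im z|\le r/2$. As $ad=(b+i)(b-i)$, we have $b=\pm i$ at each of them, and complex conjugation exchanges the two signs. Let $z_1,\dots,z_m$ be those with $b=i$, repeated according to their multiplicity as zeros of $a$. Put
\[
p(z)=\prod_{j=1}^m(e^{2\pi iz}-e^{2\pi iz_j}),\qquad g=\frac a{pp^*},\qquad f=\frac{b+i}{p^*}.
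\]
At the zeros $\bar z_j$ of $p^*$, the function $b+i=ad/(b-i)$ vanishes at least to the same order as $a$. So $f$ and $g$ are holomorphic on $|\Im z|\le r$, and $g$ has no zeros in $|\Im z|\le r/2$.

On $|\Im z|=r$ we have $M^{-C}\le|p|,|p^*|\le M^C$. By the maximum principle, $|p|,|f|,|g|\le M^C$ throughout the band. On $\R$ we have $g=a/|p|^2\ge M^{-C}$. Harnack's inequality for $\ln(M^C/|g|)$ then gives $|g|\ge M^{-C}$ on $|\Im z|\le r/4$, with a larger $C$.

Let $\sqrt g$ be the square root which is positive on $\R$; it is periodic. Set $u_1=p\sqrt g$ and $u_2=f/\sqrt g$. Then $\|u_j\|_{r/4}\le M^C$, and on $\R$
\[
|u_1|^2=a,\qquad\bar u_1u_2=b+i,\qquad|u_2|^2=\frac{b^2+1}a=d.
\]
Hence $B=\left(\begin{smallmatrix}\Re u_1&\Re u_2\\\Im u_1&\Im u_2\end{smallmatrix}\right)$ satisfies $B^TB=P$ and $\det B=\Im(\bar u_1u_2)=1$. Its entries extend holomorphically as $(u_j+u_j^*)/2$ and $(u_j-u_j^*)/2i$.
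\end{proof}

\subsection{An almost invariant form}

For the rest of this section $C$ and $c$ are large and small constants depending only on $\alpha,h,K$. They may change from line to line, and $0<t<c$. Let
\[
P(z)=\sum_{n\in\Z}e^{-t|n|}A_n(z)^TA_n(z),\qquad D=\det P.
\]
Polynomial growth gives $\|P\|_h\le t^{-C}$. For real $x$ we have $P(x)\ge\mathrm{id}$ and, shifting the index of summation,
\[
e^{-t}P(x)\le A(x)^TP(x+\alpha)A(x)\le e^tP(x).
\]
Therefore $D(x)\ge1$ and $e^{-2t}\le D(x+\alpha)/D(x)\le e^{2t}$.

We show that $D$ is almost constant in a band. Let $f=D/\|D\|_0$ and $g(z)=f(z+\alpha)-f(z)$. Then $\|g\|_0\le4t$ and $\|g\|_h\le t^{-C}$, so $\|g\|_c\le4t^{1/2}$ by \eqref{three}. By \eqref{coh}, $\|f-\hat f_0\|_c\le Ct^{1/2}$. Since $f$ takes the value $1$ on $\R$, we get $\|f-1\|_c\le1/2$.

So on $|\Im z|\le c$ we have $|D|\ge1/2$, and $D$ has a periodic holomorphic square root which is positive on $\R$. The form $P_t=P/\sqrt D$ has determinant $1$, satisfies $\|P_t\|_c\le t^{-C}$, and
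\begin{equation}\label{inv}
e^{-2t}P_t(x)\le A(x)^TP_t(x+\alpha)A(x)\le e^{2t}P_t(x),\qquad x\in\R.
\end{equation}
By Lemma \ref{factor}, $P_t=B^TB$ with $\|B\|_c\le t^{-C}$. Put $\tilde A(z)=B(z+\alpha)A(z)B(z)^{-1}$. Then $\|\tilde A\|_c\le t^{-C}$, and \eqref{inv} gives $\|\tilde A\|_0\le e^t$.

\subsection{Making the rotation constant}\label{const}

Identify $\R^2$ with $\C$ and write $\tilde A(x)w=\mu(x)w+\nu(x)\bar w$ for $x\in\R$. Then
\[
|\mu|^2-|\nu|^2=1,\qquad|\mu|+|\nu|=\|\tilde A(x)\|\le e^t,
\]
so $\|\mu\mu^*-1\|_0\le\sinh^2t\le t$. As a linear combination of the entries of $\tilde A$, the function $\mu$ extends holomorphically with $\|\mu\|_c\le t^{-C}$. By \eqref{three}, $\|\mu\mu^*-1\|_c\le1/2$. Thus
\[
t^C\le|\mu|,|\mu^*|\le t^{-C}\quad\text{on }|\Im z|\le c.
\]

The map $\tilde A$ is homotopic to a constant, because $A$ is. Since $|\nu|<|\mu|$, this means that $\mu$ has winding number $0$. Hence $\mu/\mu^*=e^{4\pi i\psi}$, where $\psi$ is periodic and holomorphic on $|\Im z|\le c$, and $2\pi\psi$ is an argument of $\mu$ on $\R$. We have
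\[
\|\Im\psi\|_c\le C\ln(1/t),\qquad\|\tilde A-R_\psi\|_0\le\sup_\R(|\mu|-1+|\nu|)\le2t.
\]
By \eqref{coh} we can solve $\chi(z+\alpha)-\chi(z)=\psi(z)-\hat\psi_0$ with $\|\chi\|_c\le C\ln(1/t)$. Set $B_t=R_{-\chi}B$ and $\theta_t=\hat\psi_0$. Then $\|B_t\|_c\le t^{-C}$ and
\[
\Delta_t(z)=R_{-\chi(z+\alpha)}\big(\tilde A(z)-R_{\psi(z)}\big)R_{\chi(z)},
\]
so $\|\Delta_t\|_0\le2t$. From its definition, $\|\Delta_t\|_c\le t^{-C}$. A last application of \eqref{three} gives $\|\Delta_t\|_c\le2t^{1/2}$ with a smaller $c$. \qed

\appendix

\section{Reducibility and spectral consequences}

Let $\alpha,v,\lambda$ be as in Theorem \ref{main} and $A=S_{\lambda v,E}$. Constants may depend on $\alpha,v,\lambda$, but not on $E$.

\subsection{Reducibility}

Let $\rho$ be the fibered rotation number of $(\alpha,A)$. We use three standard properties, see \cite{H}. A conjugacy in $\SL(2,\R)$ of degree $m$ adds $m\alpha$ to $\rho$. A cocycle within $\eta$ of $R_\theta$ has rotation number $\theta+O(\eta)$. Finally, $2\rho\in\alpha\Z+\Z$ if $E\notin\Sigma$. Together with Theorem \ref{main}, the next result gives the refined statement in Theorem 4.1 of \cite{AJ}.

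\begin{thm}
There is $c_0>0$ such that the following holds.
\begin{enumerate}
\item If $\inf_ke^{c_0|k|}\|2\rho-k\alpha\|_{\R/\Z}>0$, then $A$ is conjugated to a constant rotation by a map $\R/\Z\to\SL(2,\R)$ holomorphic on $|\Im z|\le c_0$.
\item If $2\rho\in\alpha\Z+\Z$, then $(\alpha,A)$ is reducible.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Here $E\in\Sigma$, and we keep the notation of \S\ref{conj}. The first column of $B_t$, viewed as a complex function, has modulus at least $t^C$ on $\R$ and at most $t^{-C}$ on a band. By Jensen's formula, $|\deg B_t|\le C\ln(1/t)$. Moreover $\theta_t=\rho+\alpha\deg B_t+O(t)$ modulo $1$.

Write the form $(B_t^{-1})^TP_{t/2}B_t^{-1}$ as $w\mapsto s(x)|w|^2+\Re(\zeta(x)w^2)$. Then $s^2=1+|\zeta|^2$ on $\R$ and $\|\zeta\|_c\le t^{-C}$. By \eqref{inv} for $t/2$ and the bound on $\Delta_t$,
\[
|e^{4\pi i\theta_t}\zeta(x+\alpha)-\zeta(x)|\le Ct(1+\|\zeta\|_0).
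\]
The Fourier modes of $\zeta$ with $|k|>C\ln(1/t)$ contribute at most $t$ to $\|\zeta\|_0$. For the other modes the hypothesis gives $\|2\theta_t+k\alpha\|_{\R/\Z}\ge t^{1/4}$, provided $c_0$ is small and $t$ is small in terms of $E$. So $|\hat\zeta_k|\le Ct^{3/4}(1+\|\zeta\|_0)$ for these $k$. Summing, $\|\zeta\|_0\le t^{2/3}$ for small $t$, and hence
\[
(1-2t^{2/3})P_t\le P_{t/2}\le(1+2t^{2/3})P_t\quad\text{on }\R.
\]
Along $t=2^{-j}$, the forms $P_t$ are thus bounded on $\R$, and eventually $\|P_{t/2}-P_t\|_0\le t^{1/2}$. By \eqref{three} they converge on a band independent of $E$. The limit is invariant by \eqref{inv}. Lemma \ref{factor} now conjugates $A$ to a cocycle of rotations, which is made constant as in \S\ref{const}.

(2) We may assume $E\in\Sigma$. Eliasson's theorem (\cite{E}, and \cite{Am} in discrete time) says that for $\alpha\in\DC$ and $r>0$ there is $\eta>0$ such that any cocycle with $2\rho\in\alpha\Z+\Z$ which is $\eta$-close to a constant rotation in $\|\cdot\|_r$ is reducible. By Theorem \ref{main}, it applies to a conjugate of $A$.
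\end{proof}

From here, the dry Ten Martini theorem of \cite{AJ} follows by Puig's argument \cite{P}, and absolute continuity for all phases follows from the perturbative theory. These deductions are the ones in \cite{AJ}, and we do not repeat them.

\subsection{The integrated density of states}

\begin{thm}
For $E\in\Sigma$ we have $\|A_n\|_0\le C(1+|n|)$. The integrated density of states $N$ is $1/2$-H\"older continuous.
\end{thm}

\begin{proof}
Let $M_n=e^{F_n(0)}$. For large $n$, choose a denominator $q\in[n^{1/\sigma},n^{1/2}]$ and let $n'=2n-q$. For $k\le n'$, Theorem \ref{poly} and convexity give $\ell_k(s)\le\ell_k(0)+C|s|\ln n$ for $|s|\le c$. So the derivative of $A_k$ is bounded on $\R$ by $C\|A_k\|_0\ln n$. By \eqref{orbit},
\[
M_{n'}\le2M_n+Cq^{-1}M_{n'}\ln n,
\]
whence $M_{n'}/n'\le(1+Cn^{-c})M_n/n$. Since $3n/2\le n'\le2n$, iterating shows that $M_n/n$ is bounded.

Thus $\Gamma(r)=\sum_{n\ge0}r^n\|A_n\|_0\le C(1-r)^{-2}$ for $0<r<1$. Let $\tilde A=S_{\lambda v,E+i\eta}$ with $\eta>0$ small. Expanding the products in powers of $\tilde A-A$ gives
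\[
\sum_{n\ge0}r^n\|\tilde A_n\|_0\le\sum_{k\ge0}\eta^k\Gamma(r)^{k+1},
\]
which is finite for $r=1-C\eta^{1/2}$. So the Lyapunov exponent at energy $E+i\eta$ is at most $C\eta^{1/2}$, while at $E$ it is $0$. As in \cite{AJ}, the Thouless formula now gives
\[
C\eta^{1/2}\ge\frac12\int\ln\Big(1+\frac{\eta^2}{(E-E')^2}\Big)dN(E')\ge\frac{\ln2}2\big(N(E+\eta)-N(E-\eta)\big).
\]
This holds for all $E\in\Sigma$, and $dN$ is supported on $\Sigma$.
\end{proof}

\end{document}
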